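\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathcal R}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Superquadratic diameter for $(d+2)$-colouring reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C_k(G)$ be the graph on the proper $k$-colourings of $G$ in which an edge corresponds to recolouring a single vertex. In $2007$, Cereceda conjectured that $\C_k(G)$ has diameter $O(n^2)$ whenever $G$ has $n$ vertices and degeneracy $d\le k-2$. Bousquet and Heinrich distinguished a strong form of this conjecture, with an absolute constant, from a weak form in which the constant may depend on $d$. We disprove the strong form by constructing graphs for which $\C_{d+2}(G)$ has diameter at least $n^2(\log n)^{2/5}$. The weak form remains open, but its constant would have to tend to infinity with $d$. We also show that if $d$ may grow, then the diameter can still be quadratic with $d+s$ colours, for every fixed $s$.
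\end{abstract}

\section{Introduction}
A reconfiguration problem asks whether one solution of a combinatorial problem can be turned into another by small changes that preserve feasibility, and how many changes this takes; see the survey~\cite{Heuvel13}. For colourings, the object of study is the \emph{reconfiguration graph} $\C_k(G)$. Its vertices are the proper colourings of $G$ with colours from $[k]=\{1,\ldots,k\}$, and its edges join colourings that disagree at exactly one vertex.

The \emph{degeneracy} $d$ of $G$ is the least integer for which $V(G)$ can be ordered so that each vertex has at most $d$ earlier neighbours. If $k\ge d+2$, then $\C_k(G)$ is connected~\cite{DFFV06,CHJ08}, and complete graphs show that $d+1$ colours do not suffice. The proof of connectivity gives only an exponential bound on the diameter. Cereceda~\cite[Conjecture~5.21]{Cereceda07} conjectured that the diameter is $O(n^2)$ for every $n$-vertex graph and every $k\ge d+2$; see also~\cite[Conjecture~3.2]{Heuvel13}.

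His statement does not say whether the implicit constant may depend on $d$. Bousquet and Heinrich~\cite{BH22} therefore posed both readings, the first of the following under the name \emph{Stronger Conjecture}.

\begin{conjecture}[\cite{Cereceda07,BH22}]\label{conj}
For every graph $G$ with $n$ vertices and degeneracy $d$, and every $k\ge d+2$,
\begin{enumerate}[(i)]
\item\label{strong} $\diam\C_k(G)\le Cn^2$, where $C$ is an absolute constant;
\item\label{weak} $\diam\C_k(G)\le C_d\,n^2$, where $C_d$ depends only on $d$.
\end{enumerate}
\end{conjecture}

Several of the main partial results come with an absolute constant, and so support the strong form.

\begin{prop}\label{prop:literature}
Conjecture~\ref{conj}\ref{strong} holds under each of the following restrictions:
\begin{enumerate}[(i)]
\item $G$ is chordal~\cite{BJLPP14};
\item $k$ exceeds the treewidth of $G$ by at least two~\cite{BB18};
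\item $k$ exceeds the maximum degree of $G$ by at least two~\cite{Cereceda07,CCC};
\item $k\ge\frac32(d+1)$~\cite{BH22}.
\end{enumerate}
\end{prop}

In general, the diameter is at most $(Cn)^{d+1}$~\cite{BH22}, and it is at most $(d+1)n$ when $k\ge 2d+2$~\cite{BP16}. For bounds in terms of the maximum average degree, see~\cite{Feghali21,ZhengLu26,CWY26}. Much less is known about lower bounds. To our knowledge, the best one so far is $\Omega(n^2)$, attained for $k=d+2$ by paths and by certain other chordal graphs~\cite{BJLPP14}.

\subsection*{Counterexamples}
We show that Conjecture~\ref{conj}\ref{strong} is false. All logarithms are natural unless a base is given.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is an $n$-vertex graph $G$, of degeneracy $d$ say, such that
$$\diam\C_{d+2}(G)\ge n^2(\log n)^{2/5}.$$
\end{theorem}

This follows by taking $d=\floor{n^{1/4}}$ in the next theorem.

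\begin{theorem}\label{thm:precise}
There is a constant $c>0$ such that for every sufficiently large $d$ and every $n\ge d^4$, some $n$-vertex graph $G$ of degeneracy $d$ satisfies
$$\diam\C_{d+2}(G)\ge c\,(\log d)^{0.41}\,n^2.$$
\end{theorem}

We do not decide Conjecture~\ref{conj}\ref{weak}. Theorem~\ref{thm:precise} shows that it can only hold with $C_d\ge c(\log d)^{0.41}$.

Our starting point is the construction with which Cames van Batenburg~\cite{Cames26} disproved several conjectures on $(\Delta+2)$-colourings. He attaches vertices of degree two to every pair of main vertices. Each pair then presents a dilemma about the order of recolourings, and each possible intermediate colour has a vertex waiting to penalise it. There the gain is a linear number of steps.

We apply this idea to pairs of \emph{colours}. Suppose that the colours must vanish from the graph one after another, and that $y_{ac}$ is a vertex restricted to the colours $a$ and $c$. Halfway between the times at which $a$ and $c$ vanish, $y_{ac}$ has one of the two colours, and we prepare a penalty for either choice. The dilemma recurs at logarithmically many time scales. The main work is to charge the penalties from all scales to the same vertices, so that they multiply the quadratic bound instead of adding to it.

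\subsection*{Additional results}
Bousquet and Heinrich~\cite{BH22} also pointed out the lack of nontrivial lower bounds for $k\ge d+3$. In that range, Bartier et al.~\cite{Bartier23} conjectured that the diameter is linear in $n$. A simpler version of our construction shows that the constant in such a bound must grow at least linearly with $d$.

\begin{theorem}\label{thm:more}
For all integers $s\ge2$, $d\ge 8s^2$ and $n\ge 12d$, some $n$-vertex graph $G$ of degeneracy $d$ satisfies
$$\diam\C_{d+s}(G)\ge \frac{dn}{16s^4}.$$
\end{theorem}

For fixed $s$ and $n=12d$, this lower bound is quadratic in $n$.

\subsection*{Organization}
Section~\ref{sec:sweeps} reduces Theorem~\ref{thm:precise} to a problem on list colourings. Section~\ref{sec:gadgets} provides two gadgets, which are assembled in Section~\ref{sec:main} to complete the proof. Theorem~\ref{thm:more} is proved in Section~\ref{sec:more}, and Section~\ref{sec:open} contains open problems.

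\section{Forcing the colours to vanish in order}\label{sec:sweeps}
In this section we show how to impose lists on a graph, and how to make its colours vanish in a prescribed order many times over.

An \emph{instance} $(H,L)$ is a graph $H$ with an ordering of its vertices and lists of colours $L(v)$, such that every vertex $v$ has at most $|L(v)|-2$ earlier neighbours. These are the feasible list assignments of~\cite{BH22}. Whenever we add a vertex to a graph, we place it last in the ordering.

An \emph{$L$-sequence} is a sequence $\varphi_0,\varphi_1,\ldots$ of proper colourings of $H$ from the lists, in which each \emph{step} from one colouring to the next recolours one vertex. We refer to the indices as \emph{times}. If all lists are contained in $[q]$, then a \emph{sweep} is a finite $L$-sequence with times $t_1\le\cdots\le t_q$ such that $\varphi_{t_c}$ does not use colour $c$, for each $c\in[q]$.

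\begin{lemma}\label{lem:reduction}
Let $(H,L)$ be an instance with lists in $[q]$, in which every sweep has at least $M$ steps. For all integers $r\ge1$ and $d\ge 3q$, there is a graph $G$ of degeneracy $d$ with at most $d+2+16qr+2|V(H)|$ vertices such that $\diam\C_{d+2}(G)\ge rM$.
\end{lemma}

Lists are usually imposed by means of a frozen copy of $K_k$, as in~\cite{BC09}, but that graph has too large a degeneracy. We use $K_k$ minus an edge, and keep it frozen with two chains of cliques that resemble the examples of~\cite{BJLPP14}. The invariant that we attach to such a chain is a noncommutative version of the winding argument for $3$-colourings~\cite{CHJ11}, in the spirit of~\cite{Wrochna20}.

\begin{proof}
Put $k=d+2$. The \emph{frame} consists of vertices $f_1,\ldots,f_k$, with all edges except $f_1f_2$. We order it so that $f_1$ and $f_2$ come last, and set $\alpha(f_c)=c$.

A \emph{state} is an injection $\sigma$ from the set of \emph{positions} $\{3,\ldots,k\}$ to the colours $\{2,\ldots,k\}$. The one colour of $\{2,\ldots,k\}$ that it misses is its \emph{hole}. For a position $\pi$, let $\sigma s_\pi$ be the state obtained by changing $\sigma(\pi)$ to the hole of $\sigma$. This operation is an involution, and it always changes the hole. Thus the group $W$ with generators $s_3,\ldots,s_k$ and defining relations $s_\pi^2=1$ acts on the states. The Cayley graph of $W$ is a tree.

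Let $c_0,\ldots,c_{3qr-1}$ be the sequence $3q+2,3q+1,\ldots,3$ repeated $r$ times, and put $c_{-1}=2$, $\pi^*=3q+2$ and $\ell=2(3qr-1)$. Let $\sigma_0$ be the state with $\sigma_0(\pi)=\pi$. We choose positions $\pi_1,\ldots,\pi_\ell$ such that the states $\sigma_i=\sigma_{i-1}s_{\pi_i}$ satisfy
\begin{equation}\label{eq:states}
\sigma_{2j}(\pi^*)=c_j\quad\text{and}\quad\sigma_{2j}\text{ has hole }c_{j-1}\qquad(0\le j<3qr).
\end{equation}
This holds for $j=0$. For $j\ge1$ we have $c_j\notin\{c_{j-1},c_{j-2}\}$, so $\sigma_{2j-2}$ takes the value $c_j$ at some position $\pi_{2j-1}\ne\pi^*$. Setting $\pi_{2j}=\pi^*$ then gives~\eqref{eq:states}. Consecutive positions differ, so the word $s_{\pi_1}\cdots s_{\pi_\ell}$ is reduced.

For $a\in[q]$, write $B_a=\{3a,3a+1,3a+2\}$. We add the following vertices to the frame.
\begin{itemize}
\item \emph{The chain.} Let $Q_0$ be the clique $\{f_3,\ldots,f_k\}$, with $f_\pi$ in position $\pi$. For $i\in[\ell]$, obtain a clique $Q_i$ from $Q_{i-1}$ by replacing the vertex in position $\pi_i$ with a new vertex $x_i$, joined to the other $k-3$ vertices and to $f_1$. Set $\alpha(x_i)=\sigma_i(\pi_i)$, so that $\alpha$ colours $Q_i$ according to $\sigma_i$.
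\item \emph{The cells.} For each $a\in[q]$, add a vertex $u_a$ joined to $x_\ell$, and a vertex $u_a'$ joined to $u_a$. Join both to all $f_c$ with $c\notin B_a$.
\item \emph{The instance.} Add a copy of $H$. Join each of its vertices $v$ to $u_a$ and $u'_a$ for all $a\in L(v)$, and to all $f_c$ with $c\notin\bigcup_{a\in L(v)}B_a$.
\end{itemize}
Now add a second copy of all these vertices, exchanging the roles of $f_1$ and $f_2$, and of the colours $1$ and $2$. The result is $G$, and it has at most $k+2(\ell+2q+|V(H)|)\le d+2+16qr+2|V(H)|$ vertices.

A vertex $v$ in a copy of $H$ has at most $2|L(v)|+(k-3|L(v)|)+(|L(v)|-2)=k-2$ earlier neighbours. All other vertices also have at most $k-2$. As the frame contains $K_{k-1}$, the degeneracy of $G$ is exactly $d$. Extend $\alpha$ greedily to a proper $k$-colouring of $G$, and let $\beta$ be any proper $k$-colouring that differs from $\alpha$ on the frame.

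Take a recolouring sequence from $\alpha$ to $\beta$, and consider the first step that recolours a vertex of the frame. It gives colour $2$ to $f_1$ or colour $1$ to $f_2$, and by symmetry we assume the former. From now on we only look at the colourings $\varphi$ before this step, and only at the first copy of the added vertices.

Each such $\varphi$ induces a state $\sigma_i^\varphi$ on $Q_i$, where $\sigma_0^\varphi=\sigma_0$. Either $\sigma_i^\varphi=\sigma_{i-1}^\varphi$ or $\sigma_i^\varphi=\sigma_{i-1}^\varphi s_{\pi_i}$, and in the second case we call the index $i$ \emph{active}. Let $w(\varphi)\in W$ be the product of the $s_{\pi_i}$ over the active indices, in increasing order. Then $\sigma_\ell^\varphi=\sigma_0w(\varphi)$.

\begin{claim}\label{cl:walk}
Each step leaves $w(\varphi)$ unchanged or multiplies it on the right by a generator.
\end{claim}
\begin{proof}
We may assume that the step recolours some $x_i$. Let $Q_i,\ldots,Q_j$ be the cliques of the chain that contain $x_i$. The step applies $s_{\pi_i}$ to the states of these cliques and affects no other state. These states have a common hole before the step, namely the new colour of $x_i$, and also after it, namely the old colour. Hence $i+1,\ldots,j$ are inactive both before and after the step.

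The index $i$ switches between active and inactive. If $j=\ell$, this multiplies $w(\varphi)$ on the right by $s_{\pi_i}$. If $j<\ell$, then $\pi_{j+1}=\pi_i$ and the index $j+1$ switches as well, so the two changes cancel.
\end{proof}

Initially $w(\varphi)=s_{\pi_1}\cdots s_{\pi_\ell}$. Just before $f_1$ receives colour $2$, every state has hole $2$, so no index is active and $w(\varphi)=1$. By Claim~\ref{cl:walk}, $w(\varphi)$ walks in a tree between these two elements. It therefore visits the prefixes of the reduced word $s_{\pi_1}\cdots s_{\pi_\ell}$ in order of decreasing length. At the prefix of length $2j$ we have $\sigma_\ell^\varphi=\sigma_{2j}$, so $\varphi(x_\ell)=c_j$ by~\eqref{eq:states}. Thus there are $r$ disjoint time intervals, in each of which $x_\ell$ takes the colours $3,4,\ldots,3q+2$ in this order, possibly with other colours in between.

For $v\in V(H)$, let $\bar\varphi(v)$ be the element $a\in L(v)$ with $\varphi(v)\in B_a$. All vertices with $\bar\varphi(v)=a$ have the unique colour in $B_a\setminus\{\varphi(u_a),\varphi(u'_a)\}$. So $\bar\varphi$ is proper, and after deleting consecutive repetitions the colourings $\bar\varphi$ form an $L$-sequence.

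While $x_\ell$ runs through the three colours of $B_a$, its neighbour $u_a$ must be recoloured. At that step, the old and new colours of $u_a$ and the colour of $u_a'$ exhaust $B_a$, so $\bar\varphi$ does not use $a$. Hence each of the $r$ intervals yields a sweep, and contains at least $M$ steps.
\end{proof}

One sweep costs $O(q)$ vertices in Lemma~\ref{lem:reduction}. To beat the quadratic bound, we therefore need instances in which every sweep recolours the average vertex far more than $q$ times.

\section{Detectors and switches}\label{sec:gadgets}
In this section we build two gadgets. The first turns the dilemma faced by the vertices $y_{ac}$ into a recolouring that involves only four prescribed colours.

\begin{lemma}\label{lem:detector}
Let $a,e,c_1,\ldots,c_4$ be distinct colours, and suppose that an instance has vertices $y_1,\ldots,y_4$ with $L(y_i)=\{a,c_i\}$. The instance can be extended by five vertices, one of which is a vertex $w$ with list $\{c_1,\ldots,c_4\}$, so that the following holds for all proper colourings $\varphi,\psi$ from the lists. If $\varphi$ does not use $a$, $\psi$ does not use $e$, and $\psi(y_i)=a$ for all $i$, then $\varphi(w)\ne\psi(w)$.
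\end{lemma}
\begin{proof}
Add the vertices in the table below. We have $\varphi(y_i)=c_i$ and $\psi(y_i)=a$, and the last two columns follow row by row.
$$\begin{array}{c|c|c|c|c}
\text{vertex}&\text{list}&\text{joined to}&\varphi&\psi\\\hline
u&\{a,e,c_1\}&y_1&e&c_1\\
v&\{a,e,c_1,c_2\}&u,\ y_2&c_1&c_2\\
u'&\{a,e,c_3\}&y_3&e&c_3\\
v'&\{a,e,c_3,c_4\}&u',\ y_4&c_3&c_4\\
w&\{c_1,c_2,c_3,c_4\}&v,\ v'&c_2\text{ or }c_4&c_1\text{ or }c_3
\end{array}$$
\end{proof}

We call $w$ a \emph{detector} for $(a,e;c_1,\ldots,c_4)$.

The second gadget collects the recolourings of many detectors. For a set $S$ of at least two colours, an \emph{$S$-switch} is a set $X$ of $|S|-1$ vertices with lists in $S$, any two of which are adjacent or have disjoint lists. We say that $X$ \emph{moves} at a step of an $L$-sequence if that step recolours a vertex of $X$. We will use two observations.
\begin{enumerate}[(a)]
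\item\label{obs:block} At a step where $X$ moves, any vertex adjacent to all of $X$ has a colour outside $S$. Indeed, the vertices of $X$ always have distinct colours, so the colours on $X$ just before and just after the step together cover $S$.
\item\label{obs:complete} Any set of at most $|S|-1$ vertices with lists in $S$, any two of which are adjacent or have disjoint lists, can be \emph{completed} to an $S$-switch. As long as it has at most $|S|-2$ members, add a vertex with list $S$ joined to all of them.
\end{enumerate}

Define $g(1)=1$ and $g(m)=\sum_{s=2}^m g(\floor{m/s})$ for $m\ge2$.

\begin{lemma}\label{lem:collect}
Let $S$ be the disjoint union of sets $S_1,\ldots,S_m$ of equal size at least two, and let $D$ be a set with $|D|\le g(m)$. Suppose that an instance contains an $S_h$-switch $X_{h,\delta}$ for all $h\in[m]$ and $\delta\in D$. By adding at most $m\,g(m)\,|S|$ vertices, we can obtain an instance with an $S$-switch $X$ that has the following property. For every $\delta\in D$ and every $L$-sequence in which each of $X_{1,\delta},\ldots,X_{m,\delta}$ moves, $X$ moves as well.
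\end{lemma}
\begin{proof}
We use induction on $m$. For $m=1$, take $X=X_{1,\delta}$ if $D=\{\delta\}$, and complete the empty set if $D=\emptyset$.

For $m\ge2$, split $D$ into possibly empty sets $D_2,\ldots,D_m$ with $|D_s|\le g(\floor{m/s})$. For $s=2,\ldots,m$ in turn, do the following. Choose $s$ disjoint subsets of $[m]$ of size $\floor{m/s}$, and apply the induction hypothesis to each of them with the index set $D_s$. This gives switches $Y_{s,1},\ldots,Y_{s,s}$ on disjoint subsets of $S$, whose union we call $U_s$. Add a vertex $v_s$ with list $U_s$, joined to all vertices of these $s$ switches and to $v_2,\ldots,v_{s-1}$. It has $(|U_s|-s)+(s-2)=|U_s|-2$ earlier neighbours, as required. Finally, complete the clique $\{v_2,\ldots,v_m\}$ to an $S$-switch $X$.

Suppose that $\delta\in D_s$ and that all $X_{h,\delta}$ move. By induction, all of $Y_{s,1},\ldots,Y_{s,s}$ move. By~\ref{obs:block}, $v_s$ cannot keep any colour of $U_s$ throughout the sequence. Hence $X$ moves.

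The number of added vertices is at most
$$|S|+\sum_{s=2}^m s\cdot\frac ms\cdot g(\floor{m/s})\cdot\frac{|S|}{s}\le |S|+\frac m2\,g(m)\,|S|\le m\,g(m)\,|S|.$$
\end{proof}

What makes Lemma~\ref{lem:collect} useful is that $g$ grows faster than linearly. Its recurrence is essentially that of Kalm\'ar's problem on ordered factorisations, but an elementary estimate is enough for us.

\begin{lemma}\label{lem:growth}
There is a constant $m_0$ such that $(m/m_0)^{1.7}\le g(m)\le m^2$ for all $m\ge1$.
\end{lemma}
\begin{proof}
The upper bound follows by induction from $\sum_{s\ge2}s^{-2}<1$. For the lower bound, convexity gives
$$\sum_{s\ge2}s^{-1.7}\ge\tfrac12\cdot2^{-1.7}+\int_2^\infty x^{-1.7}\,dx=2^{-0.7}\left(\tfrac14+\tfrac{10}7\right)>1.03.$$
Some partial sum of this series therefore exceeds $1$. So there is an $m_0\ge 2$ such that $\sum_{s=2}^m\floor{m/s}^{1.7}\ge m^{1.7}$ for all $m\ge m_0$. The lower bound now follows by induction, since $g(m)\ge1$ covers the case $m\le m_0$.
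\end{proof}

\section{Superquadratic counterexamples}\label{sec:main}
In this section we prove Theorem~\ref{thm:precise}, by combining Lemma~\ref{lem:reduction} with the following result.

\begin{theorem}\label{thm:sweep}
For every sufficiently large integer $J$, there are an integer $q\le5^J$, an instance with lists in $[q]$ and at most $4q^3$ vertices, and a nonempty set $T$ of vertices without later neighbours, such that every sweep has at least $J^{0.41}q\,|T|$ steps that recolour a vertex of $T$.
\end{theorem}

\begin{proof}
Put
$$m=\lceil m_0(2J)^{10/17}\rceil,\qquad b=\lceil 8^4\log(2m)\rceil,\qquad p=4bm,\qquad N=4^J,\qquad q=pN.$$
Then $g(m)\ge2J$ by Lemma~\ref{lem:growth}, and $p=O(J^{10/17}\log J)$. In particular $p\log p=o(J)$. For large $J$ we thus have $m\ge8$, $q\le5^J$ and $p\cdot p!\le q$.

Divide $[q]$ into the \emph{parts} $P_i=\{ip+1,\ldots,ip+p\}$, for $0\le i<N$. A \emph{task} is a pair $(i,\delta)$ with $\delta\in\{\pm3^j:0\le j<J\}$ such that $i$ and $i+2\delta$ both lie in $\{0,\ldots,N-1\}$. Its \emph{middle colour} is $(i+\delta)p+1$. We will build a $P_i$-switch for each part, and show that a constant fraction of the tasks each force a separate move of one of these switches.

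We start with an independent set consisting of a vertex $y_{ac}=y_{ca}$ with list $\{a,c\}$, for every pair of distinct colours $a,c\in[q]$.

A \emph{seed} is a pair $\omega$ consisting of a number $a_0\in[p]$ and an ordering of $[p]$. By translation, it orders each part $P_i$. Cut this ordering of $P_i$ into $m$ consecutive \emph{blocks} of $4b$ colours, and each block into $b$ consecutive \emph{quadruples}. For every seed, we add a separate set of vertices as follows.
\begin{enumerate}
\item For each task $(i,\delta)$, let $e$ be its middle colour and let $a=(i+2\delta)p+a_0$. For each quadruple $(c_1,\ldots,c_4)$ of $P_i$, add a detector for $(a,e;c_1,\ldots,c_4)$, built on $y_{ac_1},\ldots,y_{ac_4}$. The $b$ detectors belonging to the $h$th block of $P_i$ have disjoint lists. Complete them to a switch $X_{i,h,\delta}$ on that block.
\item For each $i$, apply Lemma~\ref{lem:collect} to the switches $X_{i,h,\delta}$, to obtain a $P_i$-switch $X_i$. This is possible because at most $2J\le g(m)$ values of $\delta$ occur.
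\item Identify $\{0,\ldots,N-1\}$ with $\mathbb F_2^{2J}$. Each nonzero $z\in\mathbb F_2^{2J}$ divides the indices $i$ into two equal \emph{sides}, according to the inner product $z\cdot i$. For each side, complete the union of its switches $X_i$ to a switch on the union of its parts. Then add a \emph{tester} for $z$: a vertex with list $[q]$, joined to the $q-2$ vertices of these two switches.
\end{enumerate}
Let $T$ be the set of all testers. For one seed, the three stages add at most $2JN\cdot3p=6Jq$, $m^3q$ and $(N-1)(q+1)$ vertices, respectively. Each of these numbers is at most $q^2$ for large $J$. There are $p\cdot p!\le q$ seeds, so the instance has at most $q^2+3q^3\le4q^3$ vertices.

Now fix a sweep, with times $t_1\le\cdots\le t_q$. Call a task $(i,\delta)$ with middle colour $e$ \emph{heavy} if $y_{ac}$ has colour $a$ at time $t_e$ for at least half of the pairs $(a,c)\in P_{i+2\delta}\times P_i$.

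\begin{claim}\label{cl:heavy}
At least $JN/2$ tasks are heavy.
\end{claim}
\begin{proof}
The tasks $(i,\delta)$ and $(i+2\delta,-\delta)$ have the same middle colour and involve the same vertices $y_{ac}$, with the roles of $a$ and $c$ exchanged. Since $y_{ac}$ has colour $a$ or $c$, at least one of the two tasks is heavy. The tasks split into $\sum_{j=0}^{J-1}(N-2\cdot3^j)\ge JN/2$ such pairs.
\end{proof}

Put $\tau_i=t_{ip+1}$ for $0\le i<N$, and $\tau_N=t_q$. The steps between times $\tau_i$ and $\tau_{i+1}$ form \emph{epoch} $i$. Note that $\tau_i\le t_c\le\tau_{i+1}$ for all $c\in P_i$. The \emph{window} of a task $(i,\delta)$ consists of the epochs with index between $i+\delta$ and $i+2\delta$, inclusive. Since $2\cdot 3^j<3^{j+1}$, two tasks with the same $i$ have no epoch in common in their windows.

We say that $(i,\delta)$ \emph{succeeds} for a seed if the switch $X_i$ of that seed moves in the window of $(i,\delta)$.

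\begin{claim}\label{cl:succeeds}
Every heavy task succeeds for at least a sixth of the seeds.
\end{claim}
\begin{proof}
Let $(i,\delta)$ be heavy, with middle colour $e$. Choose a seed uniformly at random, let $a=(i+2\delta)p+a_0$, and let $A$ be the set of $c\in P_i$ such that $y_{ac}$ has colour $a$ at time $t_e$. We have $\mathbb E|A|\ge p/2$ and $|A|\le p$, so $|A|\ge p/4$ with probability at least $1/3$. Condition on a value of $a_0$ for which this happens. Then $A$ is fixed, while the ordering is still uniformly random.

Reveal the $4b$ colours of a given block one at a time. Whatever the previous ones are, the next colour lies in $A$ with probability at least $(p/4-4b)/p=1/4-1/m\ge1/8$. So the probability that no quadruple of this block is contained in $A$ is at most $(1-8^{-4})^b\le1/(2m)$. Hence, with conditional probability at least $1/2$, each of the $m$ blocks has a quadruple contained in $A$.

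By Lemma~\ref{lem:detector}, the detector of such a quadruple has different colours at times $t_a$ and $t_e$. Thus all of $X_{i,1,\delta},\ldots,X_{i,m,\delta}$ move between these two times, and so does $X_i$ by Lemma~\ref{lem:collect}. As $e\in P_{i+\delta}$ and $a\in P_{i+2\delta}$, all steps between these times lie in the window of $(i,\delta)$.
\end{proof}

Let $K(\omega)$ be the number of tasks that succeed for the seed $\omega$.

\begin{claim}\label{cl:testers}
On average, the testers of $\omega$ are recoloured at least $(K(\omega)-N)/2$ times.
\end{claim}
\begin{proof}
For each task $(i,\delta)$ that succeeds, mark one step in its window at which $X_i$ moves, and label that step $i$. Marked steps with different labels are distinct, because the switches $X_i$ are disjoint. Marked steps with the same label lie in different epochs. So there are $K(\omega)$ marked steps, which we list chronologically. At most $N-1$ consecutive pairs in this list lie in different epochs, so at least $K(\omega)-N$ consecutive pairs have different labels.

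Consider such a pair, with labels $i\ne i'$. Exactly $N/2$ of the $N-1$ nonzero vectors $z$ put $i$ and $i'$ on different sides. Take the tester of such a $z$. By~\ref{obs:block}, at the step labelled $i$ its colour lies in a part on the side of $i'$, and vice versa. It is therefore recoloured between the two steps. Summing over the consecutive pairs proves the claim.
\end{proof}

By Claims~\ref{cl:heavy} and~\ref{cl:succeeds}, the average of $K(\omega)$ over all seeds is at least $JN/12$. All seeds have the same number of testers. By Claim~\ref{cl:testers}, the average number of recolourings of a vertex of $T$ is therefore at least
$$\frac12\left(\frac{JN}{12}-N\right)\ge\frac{JN}{48}=\frac{J}{48p}\,q,$$
provided $J\ge24$. Finally, $J/p=\Omega(J^{7/17}/\log J)$ and $7/17>0.41$, so this is at least $J^{0.41}q$ for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
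Apply Theorem~\ref{thm:sweep} with $J=\floor{\log_5(d/3)}$. Then $3q\le d$, and the instance has at most $d^3$ vertices. Since $n\ge d^4$ and $d$ is large, we have
$$\lambda:=\left\lfloor\frac{n}{8|T|}\right\rfloor\ge\frac n{16|T|}\qquad\text{and}\qquad r:=\left\lfloor\frac n{64q}\right\rfloor\ge\frac n{128q}.$$
Replace $T$ by $\lambda$ copies of $T$, where each copy of a vertex has the same list and neighbours as the original. The vertices of $T$ have no later neighbours, so we obtain an instance $(H,L)$, with at most $d^3+n/8$ vertices. Theorem~\ref{thm:sweep} applies to each copy of $T$ separately. Hence every sweep of $(H,L)$ has at least $\lambda J^{0.41}q|T|$ steps.

Lemma~\ref{lem:reduction} now gives a graph $G$ of degeneracy $d$ with at most $d+2+n/4+2d^3+n/4\le n$ vertices, such that
$$\diam\C_{d+2}(G)\ge r\lambda J^{0.41}q\,|T|\ge\frac{J^{0.41}\,n^2}{2048}.$$
To reach exactly $n$ vertices we add isolated vertices, which does not decrease the diameter.
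\end{proof}

\section{A lower bound with more colours}\label{sec:more}
In this section we prove Theorem~\ref{thm:more}. We force $s+1$ cliques on disjoint sets of colours to move in rotation, while only $s$ of their colours are free.

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Put $k=d+s$, $r=\floor{d/s^2}-3\ge d/(2s^2)$ and $M=r(s+1)$. Choose disjoint subsets of $[k]$: a set $E_0$ of size $s$, sets $E_1,\ldots,E_{s+1}$ of size $2s-2$, and sets $D,C_1,\ldots,C_M$ of size $s-1$. This is possible, as their total size is $2s-1+(r+2)(s^2-1)\le k$.

The \emph{frame} now has vertices $f_c$ for $c\in[k]$, with $\alpha(f_c)=c$. Two of them are adjacent unless both indices lie in $E_0$, and those with index in $E_0$ come last. To give a new vertex $v$ the \emph{list} $L(v)$ means to join it to all $f_c$ with $c\notin L(v)$. Each new vertex will have at most $|L(v)|-s$ further earlier neighbours. Since the frame contains $K_{d+1}$, the degeneracy will be exactly $d$.

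Let $i(0)=0$, and for $t\ge1$ let $i(t)\in[s+1]$ be congruent to $t$ modulo $s+1$. Put $C_0=X_0=\emptyset$. For $t=1,\ldots,M$, add three \emph{layers} $A_t,B_t,X_t$ in this order. Here $Y_i$ denotes the union of the layers $X_t$ with $i(t)=i$.
\begin{itemize}
\item For each $c\in E_{i(t-1)}$, the layer $A_t$ has a vertex with list $\{c\}\cup D\cup C_{t-1}$, joined to all of $X_{t-1}$.
\item For each $c\in D$, the layer $B_t$ has a vertex with list $\{c\}\cup C_t\cup E_{i(t-1)}$, joined to all of $A_t$.
\item For each $c\in C_t$, the layer $X_t$ has a vertex joined to all of $B_t$ and to all earlier vertices of $Y_{i(t)}$. Its list consists of $\{c\}\cup E_{i(t)}$ and the $\alpha$-colours of those earlier vertices of $Y_{i(t)}$.
\end{itemize}
In each case, $\alpha$ gives the new vertex colour $c$. So far there are at most $k+4(s-1)M\le6d\le n/2$ vertices.

For $i\in[s+1]$, let $S_i=E_i\cup\alpha(Y_i)$, and let $S$ be the union of these disjoint sets. Then $Y_i$ is a clique of size $|S_i|-(2s-2)$ with lists in $S_i$. Add $\lambda=\floor{n/(4s^2)}\ge n/(8s^2)$ disjoint cliques of size $(s+1)(2s-2)-s\le2s^2$, whose vertices have list $S$ and are joined to all of $Y_1\cup\cdots\cup Y_{s+1}$. Pad with isolated vertices to obtain an $n$-vertex graph $G$, and extend $\alpha$ greedily. Consider a recolouring sequence from $\alpha$ to a colouring that differs from $\alpha$ on the frame.

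Number the layers $0,\ldots,3M$, with the frame as layer $0$, and let $\theta_j$ be the first step that recolours a vertex in one of the layers $0,\ldots,j$. Under $\alpha$, each vertex in a layer $j<3M$ sees all $k-1$ other colours on neighbours in the layers $0,\ldots,j+1$. For $f_c$ with $c\in E_0$, the other colours of $E_0$ appear on its neighbours in $A_1$; the remaining cases can be read off from the lists. It follows that $\theta_{j+1}<\theta_j$, and hence step $\theta_{j+1}$ recolours a vertex in layer $j+1$. Thus $X_M,\ldots,X_1$ move in this order while the frame is still unchanged. This gives $r$ disjoint time intervals during which the lists are respected, and in each of which all of $Y_1,\ldots,Y_{s+1}$ move.

Suppose that one of the $\lambda$ cliques, say $Z$, does not move in one of these intervals. At the start of the interval, $Z\cup Y_1\cup\cdots\cup Y_{s+1}$ uses all but $s$ colours of $S$. So for some $i\in[s+1]$, the clique $Z\cup Y_i$ uses every colour of $S_i$. Then $Y_i$ cannot move as long as $Z$ does not, a contradiction. The sequence therefore has at least $r\lambda\ge dn/(16s^4)$ steps.
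\end{proof}

\section{Open problems}\label{sec:open}
Our lower bounds are still far from the known upper bounds, and we single out the following questions.

\begin{itemize}
\item Is Conjecture~\ref{conj}\ref{weak} true? By Lemma~\ref{lem:reduction} and the proof of Theorem~\ref{thm:precise}, it fails if, for one fixed $q$, the factor $J^{0.41}$ in Theorem~\ref{thm:sweep} can be replaced by arbitrarily large constants. No bound on the size of the instance is needed for this.
\item Is $\diam\C_{d+2}(G)$ bounded by a polynomial in $n$ that does not depend on $d$? We cannot even rule out the bound $n^{2+o(1)}$.
\item The proof of Theorem~\ref{thm:sweep} uses $\Theta(\log q)$ time scales, but gains only a smaller power of $\log q$ because of the cost of Lemma~\ref{lem:collect}. Can Theorem~\ref{thm:main} be improved to $\Omega(n^2\log n)$?
\item Does Conjecture~\ref{conj}\ref{strong} hold for $k\ge d+3$? By Theorem~\ref{thm:more}, the exponent $2$ could not be lowered.
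\end{itemize}

\subsection*{Declaration of AI use}
The results and the text of this paper were produced by an AI system.

\end{document}
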